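\documentclass[11pt,letterpaper,leqno]{article}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{An exact solution to Erd\H{o}s' maximum modulus points problem in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked whether the number $v(r)$ of points at which a non-monomial entire function attains its maximum modulus on $\{|z|=r\}$ can tend to infinity. Gl\"ucksam and Pardo-Sim\'on constructed a function with an approximate form of this property, and Li recently proved that no entire function has the exact one. We show that in the unit disc the answer is positive, even for bounded univalent functions. In our example $v(r)$ grows like $1/(1-r)$ up to a logarithmic factor, and we prove that this exponent is optimal for bounded functions whose maximum modulus is regular. We also give a positive answer for entire functions of two or more variables. Thus the plane is the only ball, of any radius and in any dimension, in which the answer is negative.
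\end{abstract}

\section{Introduction}
Let $f$ be holomorphic in the disc $\{|z|<R\}$, where $0<R\le\infty$, and for $0<r<R$ write
$$
M(r):=\max_{|z|=r}|f(z)|.
$$
A point $z$ with $|f(z)|=M(|z|)$ is a \emph{maximum modulus point}, and these points form the \emph{maximum modulus set} of $f$. We are interested in the counting function
$$
v(r):=\#\{z\colon |z|=r \text{ and } |f(z)|=M(r)\}.
$$
For $R=\infty$ it takes only finite values, unless $f$ is a monomial. In that setting Erd\H{o}s posed the following problem in 1964; see \cite[Problems 2.16 and 2.49]{HL}.

\begin{quest}[Erd\H{o}s]
Is there a function, other than a monomial, for which
\begin{enumerate}[label=(\alph*)]
\item\label{qa} $\limsup_{r\to R}v(r)=\infty$?
\item\label{qb} $\lim_{r\to R}v(r)=\infty$?
\end{enumerate}
\end{quest}

Herzog and Piranian \cite{HP} settled \ref{qa} in 1968 with an entire function satisfying $v(n)=n$, and Pardo-Sim\'on and Sixsmith \cite{PS} have now found an example of finite order. Maximum modulus points of univalent functions were studied by Piranian \cite{Pi}.

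Part \ref{qb} is of a different nature. To make $v$ large on one circle, one has to arrange finitely many equalities between local maxima. To make it large on an interval of radii, one has to arrange identities between analytic functions of $r$, and an approximation, however good, destroys these. Gl\"ucksam and Pardo-Sim\'on \cite{GP} used H\"ormander's $\bar\partial$-estimates to build an entire function such that, for each $\eps>0$, the number of arcs of $\{|z|=r\}$ on which $|f|>M(r)-\eps$ tends to infinity. They regarded this as evidence for a positive answer to \ref{qb}. Li \cite{Li} has since shown that for entire functions the answer is negative: if $f(z)=z^m(a_0+a_kz^k+\cdots)$ with $a_0a_k\ne0$, then $v(r)\le 2k$ outside a locally finite set of radii. His proof continues the identities analytically until it reaches the origin, and it needs $f$ to be defined in the whole plane.

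This leaves open whether \ref{qb} can hold for any holomorphic function at all. We know of no earlier example with $v(r)$ finite and tending to infinity. In this paper we construct one in the unit disc $\D$.

\begin{thm}\label{thm:main}
There are a univalent function $f\colon\D\to\D$, with $f(0)=0$ and starlike image, and constants $c,\lambda>0$ and $r_0\in(0,1)$, such that $v(r)$ is finite for $r_0\le r<1$ and
\begin{equation}\label{eq:rate}
v(r)\ \ge\ \frac{c}{(1-r)\log^5\frac1{1-r}}\qquad\text{for all $r$ close to $1$.}
\end{equation}
In particular, $v(r)\to\infty$ as $r\to1$. In the annulus $\{r_0\le|z|<1\}$ the maximum modulus set of $f$ is a union of infinitely many disjoint analytic crosscuts of $\D$, and
\begin{equation}\label{eq:M}
\log M(e^{-y})=\lambda\,(y\log y-y)\qquad\text{for }0<y\le\log(1/r_0).
\end{equation}
\end{thm}

The function in Theorem \ref{thm:main} has no rotational symmetry that could explain the ties, since the number of points in an orbit of such a symmetry would not depend on $r$. Its maximum modulus is also as regular as one could wish. Our second result shows that, for such a maximum modulus, the power of $1-r$ in \eqref{eq:rate} cannot be improved.

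\begin{thm}\label{thm:sharp}
Let $f\not\equiv0$ be bounded and holomorphic in $\D$, and let $m(y):=\log M(e^{-y})$. Suppose that, for some constant $K$ and all small $y>0$, the function $m$ is of class $C^3$ with
$$
m''(y)>0\qquad\text{and}\qquad y\,|m'''(y)|\le K\,m''(y).
$$
Then $\int_{1-2\delta}^{1-\delta}v(r)\,dr=O(1)$ as $\delta\to0$. In particular, $\liminf_{r\to1}(1-r)\,v(r)<\infty$.
\end{thm}

The function \eqref{eq:M} satisfies these hypotheses with $K=1$.

The definitions of $M(r)$ and $v(r)$ make sense in a ball of $\C^n$, with Euclidean spheres in place of circles. There it is easy to make $v(r)$ infinite, so we ask in \ref{qb} that it be finite. It turns out that Li's obstruction disappears as soon as $n\ge2$.

\begin{thm}\label{thm:Cn}
For every $n\ge2$ there is an entire function on $\C^n$ with $4\lfloor r/\pi\rfloor\le v(r)\le4\lfloor r/\pi\rfloor+2$ for all $r>0$.
\end{thm}

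Together with Li's theorem, these results decide \ref{qb} in every ball.

\begin{cor}\label{cor:all}
Let $n\ge1$ and $0<R\le\infty$. There is a holomorphic function on $\{z\in\C^n\colon|z|<R\}$ for which $v(r)$ is finite for $r$ near $R$ and tends to infinity as $r\to R$, if and only if $(n,R)\ne(1,\infty)$.
\end{cor}

The proof of Theorem \ref{thm:main} uses no approximation. We fix the function $M$ in advance and look for a harmonic function that lies below the obstacle $\log M(|z|)$ and touches it along many curves. This is a nonlinear free boundary problem, but a change of variable that depends on the unknown function turns it into a linear one, which we solve explicitly. The change of variable is the method of characteristics for a complex Burgers equation. A close relative of it appears in Biane's description of free convolution with the semicircle law \cite{Bi}, and parametrizing an analytic curve together with its reflection is classical in the theory of the Schwarz function \cite{Da}. The proof of Theorem \ref{thm:sharp} adapts a standard argument for the singular set in the obstacle problem; compare \cite{Ca}.

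\begin{rmk}
We do not know whether the regularity hypothesis in Theorem \ref{thm:sharp} can be dropped. We also do not know whether \ref{qb} can hold, as $r\to\infty$, for a function that is holomorphic only in $\{|z|>1\}$.
\end{rmk}

\section{Definitions, notation, and preliminary results}
We write $\Hp$ for the upper half-plane and $B(\zeta,\rho)$ for the open disc with centre $\zeta$ and radius $\rho$. We use the coordinates
$$
z=e^{iw},\qquad w=x+iy,\qquad \zeta=\xi+i\eta,
$$
so that the circle $\{|z|=e^{-y}\}$ corresponds to the horizontal line at height $y$. In Sections 2--4, the letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\subsection{The building blocks}
Let us first describe the plan. Put
$$
\mu(y):=y\log y-y,\qquad\text{so that}\qquad\mu'(y)=\log y .
$$
We want a holomorphic function $\Phi$ on $\Hp$ with $\Im\Phi(w)\le\mu(y)$ everywhere and with equality on many curves; $f$ will be an exponential of $\Phi$. On such a curve the gradients of the two sides agree, which means that $\Phi'(w)=\log y$. Therefore the substitution
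$$
\zeta=w-i\,e^{\Phi'(w)}
$$
sends all of these curves into the real axis. In the variable $\zeta$, consider the function $\Psi:=\Phi-i(\Phi'-1)e^{\Phi'}$. One finds that $d\Psi/d\zeta=\Phi'(w)$, and that contact with $\mu$ becomes the linear condition $\Im\Psi=0$ on an interval of $\R$.

We run this backwards. We divide $\R$ into \emph{arcs} and \emph{gaps}, and choose $\Psi$ so that $\Im\Psi$ vanishes on the arcs and is negative on the gaps. Over each arc there will then be a contact curve, at height $D:=e^{\Psi'}$. For the substitution to be invertible, $D$ must have a small Lipschitz constant and must vanish at the ends of the arcs. We obtain $\Psi'$ as a sum of two kinds of blocks: one large block, which makes $D$ very flat at a point, and many small ones, which open gaps near that point.

\medskip\noindent\textbf{The large block.} Let $W:=\C\setminus\{k\pi-it\colon k\in\Z,\ t\ge0\}$ and
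$$
Q(\zeta):=\tan\frac\zeta2=\frac{\sin\xi+i\sinh\eta}{\cos\xi+\cosh\eta}.
$$
On $W$ the function $Q$ is holomorphic and omits $\{-it\colon t\ge0\}$. We take $\arg Q\in(-\frac\pi2,\frac{3\pi}2)$ and define
$$
\alpha_0:=-Q^{1/4}-Q^{-1/4}.
$$

\begin{obs}\label{obs:large}
The function $\alpha_0$ is holomorphic and $2\pi$-periodic in $W$, and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|e^{\alpha_0}|\le1$, and the derivatives of $e^{\alpha_0}$ and $e^{\alpha_0/2}$ are bounded in $W$. Both $e^{\alpha_0}$ and its derivative tend to $0$ at the points of $\pi\Z$.
\item $\alpha_0(\zeta)\to-2\cos\frac\pi8$ as $\eta\to+\infty$, uniformly in $\xi$.
\item $\alpha_0$ is real on $(0,\pi)$. It has a primitive whose imaginary part on $\R\setminus\pi\Z$ is $-\sigma_0$, where $\sigma_0$ is $2\pi$-periodic, vanishes on $[0,\pi]$, and satisfies $\sigma_0(\xi)\ge c\,\dist(\xi,\pi\Z)$ on $[\pi,2\pi]$.
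\end{enumerate}
\end{obs}
\begin{proof}
Let $T:=\max\{|Q|,1/|Q|\}^{1/4}$. The arguments of $Q^{\pm1/4}$ are at most $3\pi/8$ in modulus, so $\Re\alpha_0\le-T/3$. Since $Q'/Q=(Q+1/Q)/2$, we also have $|\alpha_0'|\le T^5$. As $T\to\infty$ at $\pi\Z$, this gives (a). Part (b) holds because $Q\to i$.

For (c), note that $\alpha_0=O(|\zeta-k\pi|^{-1/4})$ near $k\pi$, so a primitive extends continuously to $\pi\Z$. On $(0,\pi)$ we have $Q>0$. On $(\pi,2\pi)$ we have $\arg Q=\pi$, and so
$$
-\Im\alpha_0=\sin\tfrac\pi4\,\big(|Q|^{1/4}-|Q|^{-1/4}\big).
$$
This function is strictly decreasing and is odd about $3\pi/2$. Its integral $\sigma_0$ from $\pi$ is thus strictly concave on $[\pi,2\pi]$ and vanishes at both ends.
\end{proof}

\noindent\textbf{The small block.} Let $V:=\{\zeta\colon\eta>-\dist(\xi,\{-1,1\})\}$. On $V$ we take $\arg(\zeta\pm1)\in(-\frac\pi4,\frac{5\pi}4)$ and define
$$
b(\zeta):=2+\zeta\,\big(\log(\zeta-1)-\log(\zeta+1)\big).
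$$

\begin{obs}\label{obs:small}
The function $b$ is holomorphic in $V$, and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $|\zeta|\ge2$, then $|b(\zeta)|\le C/(1+|\zeta|^2)$.
\item $\Re b(\zeta)\le\log\min\{1,|\zeta-1|,|\zeta+1|\}+C/(1+|\zeta|^2)$ throughout $V$.
\item $b$ is real on $\R\setminus[-1,1]$. It has a primitive whose imaginary part on $\R\setminus\{-1,1\}$ is $-\frac\pi2\max\{0,1-\xi^2\}$.
\end{enumerate}
\end{obs}
\begin{proof}
On the connected set $V\cap\{|\zeta|\ge2\}$ we have $b(\zeta)=-2\sum_{j\ge1}\zeta^{-2j}/(2j+1)$. This gives (a), and (b) for $|\zeta|\ge2$. For $|\zeta|\le2$ we write
$$
b(\zeta)=\log(\zeta-1)+\log(\zeta+1)+\big[2+(\zeta-1)\log(\zeta-1)-(\zeta+1)\log(\zeta+1)\big],
$$
and observe that the bracket is bounded. The primitive in (c) is $\zeta+\frac12(\zeta^2-1)\big(\log(\zeta-1)-\log(\zeta+1)\big)$.
\end{proof}

\subsection{Arcs, gaps, and preliminaries}
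Define $\ell(0):=0$ and, for $0<x\le1$,
\begin{equation}\label{eq:ell}
\ell(x):=e^{\alpha_0(x)}=e^{-s-1/s},\qquad\text{where }s=\big(\cot\tfrac x2\big)^{1/4}.
\end{equation}
This function is increasing. By Observation \ref{obs:large}(a), $\sqrt\ell$ is Lipschitz, and we can fix $x_1\in(0,1)$ with $\ell'\le\frac1{10}$ on $(0,x_1]$. The construction uses the following parameters and sets.
\begin{itemize}
\item Parameters: for $k\ge1$,
$$
\ell_k:=\ell(x_k),\qquad x_{k+1}:=x_k-\ell_k,\qquad\rho_k:=\ell_k/4,\qquad c_k:=x_k-\rho_k .
$$
Since $0<\ell(x)\le x/10$ on $(0,x_1]$, the points $x_k$ decrease to $0$. Moreover $\frac9{10}\ell_k\le\ell_{k+1}\le\ell_k$.
\item Arcs: the intervals $I_0:=(x_1,\pi)$ and $I_k:=(x_{k+1},\,x_k-\ell_k/2)$ for $k\ge1$, and their translates by $2\pi\Z$.
\item Gaps: the intervals $G_0:=(\pi,2\pi)$ and $G_k:=(c_k-\rho_k,\,c_k+\rho_k)$ for $k\ge1$, and their translates by $2\pi\Z$. Those with $k\ge1$ are called \emph{small}. The centre and half-length of a small gap $G$ are denoted by $c_G$ and $\rho_G$.
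\item Junctions: $J$ is the complement in $\R$ of all arcs and gaps. It is closed and countable, and consists of $\pi\Z$ and the endpoints of the small gaps. We put $d(\zeta):=\dist(\zeta,J)$, so that $d(\zeta)^2=d(\xi)^2+\eta^2$.
\item Domains:
$$
\Omega:=\{\zeta\colon\eta>-d(\xi)\}\qquad\text{and}\qquad\Omega':=\{\zeta\colon\eta>-d(\xi)/2\}.
$$
Both are simply connected, contain $\Hp\cup(\R\setminus J)$, and are disjoint from $J$. Also $\Omega'\subset\Omega\subset W$.
\end{itemize}

\begin{obs}\label{obs:geom}\
\begin{enumerate}[label=(\alph*)]
\item If $w\in\Hp\cup(\R\setminus J)$, then $\overline{B(w,d(w)/10)}\subset\Omega'$.
\item If $F$ is holomorphic in $\Omega$ and $|F|\le A\,d$ there, then $F$ is $16A$-Lipschitz on $\Omega'$.
\end{enumerate}
\end{obs}
\begin{proof}
The function $\eta+d(\xi)/2$ is $2$-Lipschitz, and its value at $w$ is at least $d(w)/2$. This proves (a).

The function $\eta+d(\xi)$ is $\sqrt2$-Lipschitz and is at least $d(\zeta)/\sqrt5$ on $\Omega'$. Hence $B(\zeta,d(\zeta)/4)\subset\Omega$ for $\zeta\in\Omega'$, and Cauchy's estimate gives $|F'|\le10A$ on $B(\zeta,d(\zeta)/8)$. Now let $\zeta,\zeta'\in\Omega'$ with $d(\zeta')\le d(\zeta)$. If $|\zeta-\zeta'|<d(\zeta)/8$, we use this bound on $F'$. Otherwise $|F(\zeta)-F(\zeta')|\le2A\,d(\zeta)\le16A|\zeta-\zeta'|$.
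\end{proof}

The next lemma says that the small blocks interact only weakly.

\begin{lem}\label{lem:sum}
For every $\zeta\in\C$,
$$
S(\zeta):=\sum_{G\text{ small}}\frac{\rho_G^2}{|\zeta-c_G|^2+\rho_G^2}\le C.
$$
Moreover, $S(\zeta)\le C/\eta$ for $\eta\ge1$.
\end{lem}
\begin{proof}
The second claim follows by summing first over the translates of each $G_k$, since $\sum_k\rho_k^2<\infty$.

For the first claim we may assume that $\zeta=\xi\in[-\pi,\pi]$. For $n\ne0$ we have $|\xi-c_k-2\pi n|\ge2|n|$, so the translates contribute at most $C\sum_k\rho_k^2$. It remains to bound the sum over the gaps $G_k$ themselves. Each of its terms increases when $\xi$ is moved to the nearest point of $[0,x_1]$, so let $\xi\in[0,x_1]$.

For $x\in[x_{k+1},x_k]$ we have $\frac9{10}\ell_k\le\ell(x)\le\ell_k$ and $|x-c_k|\le\ell_k$. Consequently
$$
\sum_{k\ge1}\frac{\rho_k^2}{(\xi-c_k)^2+\rho_k^2}\le C\int_0^{x_1}\frac{\ell(x)\,dx}{\big(|x-\xi|+\ell(x)\big)^2}.
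$$
As $\ell$ is $\frac1{10}$-Lipschitz, $|x-\xi|+\ell(\xi)\le2\big(|x-\xi|+\ell(x)\big)$. As $\sqrt\ell$ is Lipschitz, $\ell(x)\le2\ell(\xi)+C(x-\xi)^2$. The integrand is therefore at most
$$
\frac{C\,\ell(\xi)}{\big(|x-\xi|+\ell(\xi)\big)^2}+C,
$$
and the integral of this over $[0,x_1]$ is bounded independently of $\xi$.
\end{proof}

Finally, we count the arcs that are longer than a given size.

\begin{obs}\label{obs:count}
For all small $\delta>0$,
$$
\#\{k\ge1\colon\ell_k\ge\delta\}\ge\frac{c}{\delta\log^5(1/\delta)}.
$$
\end{obs}
\begin{proof}
Let $t:=\log(1/\delta)$, and let $L$ be the interval of those $x$ for which the number $s$ in \eqref{eq:ell} lies in $[t-2,t-1]$. Since $x=2\arctan(s^{-4})$, the length of $L$ is at least $ct^{-5}$. On $L$ we have $\delta\le\ell\le e^2\delta$. Every interval $[x_{k+1},x_k]$ that meets $L$ has length $\ell_k\le\frac{10}9\ell_{k+1}\le10\delta$. Hence $L$ contains at least $ct^{-5}/(10\delta)-1$ of the points $x_k$, and $\ell_k\ge\delta$ for each of them.
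\end{proof}

\section{A model function}
In this section we assemble the blocks. The result is the function $\Psi$ from the plan in Section 2.1, together with its derivative $a$ and the height function $D=e^a$.

\begin{lem}\label{lem:model}
There are a constant $\eps\in(0,\frac1{100}]$ and a holomorphic function $\Psi$ in $\Omega$ such that the functions $a:=\Psi'$ and $D:=e^a$ are $2\pi$-periodic and the following hold.
\begin{enumerate}
\item $\Im\Psi=0$ on every arc, and $\Im\Psi(\xi)\le-10\eps\,d(\xi)$ on every gap.
\item $|D|\le\eps\min\{1,d\}$ in $\Omega$, and $D$ is $\eps$-Lipschitz on $\Omega'$.
\item On every arc $a$ is real, and $\max_{I_k}D\ge c\,\ell_k$ for all $k\ge1$.
\item There is a real number $a_\infty<0$ such that $a(\zeta)\to a_\infty$ as $\eta\to+\infty$, uniformly in $\xi$.
\end{enumerate}
\end{lem}

We prove the lemma in three steps. Define
$$
\alpha:=\alpha_0+\sum_{G\text{ small}}b_G,\qquad\text{where}\qquad b_G(\zeta):=b\Big(\frac{\zeta-c_G}{\rho_G}\Big).
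$$
Each $b_G$ is holomorphic in $\Omega$, because the endpoints of $G$ belong to $J$. On a compact subset of $\Omega$ we have $|\zeta-c_G|\ge2\rho_G$ for all but finitely many $G$, so the series converges uniformly there by Observation \ref{obs:small}(a). Thus $\alpha$ is holomorphic and $2\pi$-periodic in $\Omega$, and it is real on the arcs. We shall take
$$
a:=\alpha+\log\tau,
$$
where the absolute constant $\tau\in(0,1)$ is chosen in Section \ref{ss:upper}, and $\Psi$ will be a primitive of $a$.

\subsection{Property 1 holds}
Any two points of $\R\setminus J$ can be joined by a path in $\Omega$, along which the series may be integrated term by term. By Observations \ref{obs:large}(c) and \ref{obs:small}(c), we can therefore normalize the primitive $\Psi$ so that, on $\R\setminus J$,
$$
-\Im\Psi(\xi)=\sigma_0(\xi)+\frac\pi2\sum_{G\text{ small}}\rho_G\max\Big\{0,\,1-\frac{(\xi-c_G)^2}{\rho_G^2}\Big\}.
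$$
The right-hand side does not depend on $\tau$, and it vanishes on the arcs. On a small gap it is at least $\rho_G-|\xi-c_G|=d(\xi)$, and on the translates of $G_0$ it is at least $c\,d(\xi)$. We fix $\eps\in(0,\frac1{100}]$ so small that Property 1 holds.

\subsection{Property 2 holds}\label{ss:upper}
By Observation \ref{obs:small}(b) and Lemma \ref{lem:sum}, we have $|e^\alpha|\le C|e^{\alpha_0}|\le C$ in $\Omega$. If we keep one of the logarithmic terms in Observation \ref{obs:small}(b), we get more: for every endpoint $j$ of a small gap $G$,
\begin{equation}\label{eq:one}
|e^{\alpha(\zeta)}|\le C\,|e^{\alpha_0(\zeta)}|\,\min\Big\{1,\frac{|\zeta-j|}{\rho_G}\Big\}.
\end{equation}
Fix $\zeta\in\Omega$ and let $j$ be a point of $J$ nearest to $\zeta$. The segment $(j,\zeta]$ lies in $\Omega$, and $e^{\alpha_0}$ has a bounded derivative there.

If $j\in\pi\Z$, then $e^{\alpha_0}$ vanishes at $j$, and so $|e^{\alpha(\zeta)}|\le C\,d(\zeta)$. Otherwise $j$ is an endpoint of a small gap $G$, and $e^{\alpha_0(j)}\le4\rho_G$ because $\ell$ is increasing. Then \eqref{eq:one} gives
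$$
|e^{\alpha(\zeta)}|\le C\big(\rho_G+d(\zeta)\big)\min\Big\{1,\frac{d(\zeta)}{\rho_G}\Big\}\le C\,d(\zeta).
$$
We have shown that $|e^\alpha|\le C\min\{1,d\}$ in $\Omega$. Choose $\tau\in(0,1)$ with $16\,C\tau\le\eps$ for this constant $C$. Property 2 now follows from Observation \ref{obs:geom}(b).

\subsection{Properties 3 and 4 hold}
Let $k\ge1$ and let $p$ be the midpoint of $I_k$. The distance from $p$ to $G_i$ is at least $\ell_k/4\ge\rho_i$ if $i\ge k$. It is at least the length $\ell_i/2$ of $I_i$ if $1\le i<k$. The remaining small gaps are at distance more than $1$ from $p$. So $|p-c_G|\ge2\rho_G$ for every small gap $G$. By Observation \ref{obs:small}(a) and Lemma \ref{lem:sum}, $|\alpha(p)-\alpha_0(p)|\le C$. Hence
$$
D(p)\ge c\,\ell(p)\ge c\,\ell_{k+1}\ge c\,\ell_k,
$$
which is Property 3.

In the same way, $|\alpha-\alpha_0|\le C/\eta$ for $\eta\ge1$. By Observation \ref{obs:large}(b), Property 4 holds with $a_\infty=\log\tau-2\cos\frac\pi8$. This completes the proof of Lemma \ref{lem:model}.\qed

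\section{The change of variable: the proof of Theorem \ref{thm:main}}
Let $\eps,\Psi,a,D$ be as in Lemma \ref{lem:model}, and define
$$
g(\zeta):=\zeta+iD(\zeta),\qquad\zeta\in\Omega'.
$$

\begin{obs}\label{obs:inverse}
The map $g$ is univalent, and $g(\Omega')\supset\Hp\cup(\R\setminus J)$. For $w$ in the latter set,
\begin{equation}\label{eq:close}
|D(g^{-1}(w))|=|g^{-1}(w)-w|\le d(w)/10.
\end{equation}
The inverse $g^{-1}$ commutes with translation by $2\pi$, and $D\circ g^{-1}$ is $2\eps$-Lipschitz.
\end{obs}
\begin{proof}
By Property 2, $|g(\zeta)-g(\zeta')|\ge(1-\eps)|\zeta-\zeta'|$. This gives univalence and the Lipschitz bound, and the commutation follows from the periodicity of $D$.

Let $w\in\Hp\cup(\R\setminus J)$. The closed disc with centre $w$ and radius $d(w)/10$ lies in $\Omega'$ by Observation \ref{obs:geom}(a), and on it $|D|\le\frac{11}{10}\eps\,d(w)\le d(w)/10$. So $\zeta\mapsto w-iD(\zeta)$ is a contraction of this disc into itself. Its fixed point is $g^{-1}(w)$.
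\end{proof}

For $w\in\Hp$ we write $\zeta=g^{-1}(w)$ and set
\begin{equation}\label{eq:Phi}
\Phi(w):=\Psi(\zeta)+i\big(a(\zeta)-1\big)D(\zeta).
\end{equation}
Since $D'=a'D$, the derivative of the right-hand side with respect to $\zeta$ is $a+iaD'=a\,g'$. Therefore
\begin{equation}\label{eq:deriv}
\Phi'(w)=a(\zeta).
\end{equation}
The next proposition is the heart of the proof.

\begin{prop}\label{prop:contact}
For all $w=x+iy\in\Hp$ we have $\Im\Phi(w)\le\mu(y)$. Equality holds if and only if $x$ belongs to an arc and $y=D(x)$.
\end{prop}
\begin{proof}
Let $U(w):=\mu(y)-\Im\Phi(w)$. By \eqref{eq:deriv},
\begin{equation}\label{eq:Uy}
\frac{\partial U}{\partial y}=\log y-\Re a(\zeta)=\log\frac{y}{|D(\zeta)|}.
\end{equation}
Fix $x\in\R\setminus J$. By Observation \ref{obs:inverse}, the function $y\mapsto y-|D(g^{-1}(x+iy))|$ is continuous and strictly increasing on $[0,\infty)$. It is negative at $0$, because $D$ has no zeros, and it is positive for large $y$. So it has a unique zero $y_*>0$. By \eqref{eq:Uy}, the restriction of $U$ to the vertical ray over $x$ has a strict global minimum at $w_*:=x+iy_*$. We evaluate this minimum.

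\smallskip\noindent\emph{Suppose that $x$ belongs to an arc.} Then $D(x)>0$ and $g(x)=x+iD(x)$. Hence $y_*=D(x)$ and $g^{-1}(w_*)=x$. Since $\Im\Psi(x)=0$ and $a(x)=\log y_*$, formula \eqref{eq:Phi} gives
$$
\Im\Phi(w_*)=(\log y_*-1)\,y_*=\mu(y_*).
$$
Thus $U(w_*)=0$.

\smallskip\noindent\emph{Suppose that $x$ belongs to a gap.} Let $\zeta_*:=g^{-1}(w_*)$, $a_*:=a(\zeta_*)$ and $D_*:=D(\zeta_*)$. Then
$$
|D_*|=y_*,\qquad\zeta_*-x=i(y_*-D_*),\qquad|\zeta_*-x|\le2y_*.
$$
By Property 2, $y_*\le\eps\,d(\zeta_*)\le\eps\,(d(x)+2y_*)$, and so
\begin{equation}\label{eq:ystar}
y_*\le2\eps\,d(x).
\end{equation}
In particular $|\zeta_*-x|\le d(x)/10$, and the segment $[x,\zeta_*]$ lies in $\Omega'$ by Observation \ref{obs:geom}(a). On this segment $|D/D_*-1|\le2\eps$, again by Property 2. Since $a$ is a continuous logarithm of $D$, it follows that $|a-a_*|\le4\eps$ there. Integrating $\Psi'=a$ along the segment, we get
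$$
\Psi(\zeta_*)=\Psi(x)+i\,a_*(y_*-D_*)+E,\qquad\text{where }|E|\le8\eps y_*.
$$
When we substitute this into \eqref{eq:Phi}, the terms $ia_*D_*$ cancel:
$$
\Phi(w_*)=\Psi(x)+i\,a_*y_*-iD_*+E.
$$
As $\Re a_*=\log y_*$, Property 1 and \eqref{eq:ystar} yield
$$
U(w_*)=-\Im\Psi(x)-y_*+\Re D_*-\Im E\ \ge\ 10\eps\,d(x)-3y_*\ \ge\ 4\eps\,d(x)>0.
$$

This proves the proposition for $x\notin J$. Because $J$ is countable, $U\ge0$ in all of $\Hp$ by continuity. If $x\in J$, then $d(x+iy)=y$, and \eqref{eq:close} and \eqref{eq:Uy} show that $U(x+iy)$ is strictly increasing in $y$. Hence $U>0$ on the ray over $x$.
\end{proof}

We can now define the function $f$. By \eqref{eq:deriv} and Property 4, $\Phi'$ is $2\pi$-periodic and tends uniformly to $a_\infty$ as $y\to\infty$. Consequently $\Phi(w+2\pi)=\Phi(w)+2\pi a_\infty$. With $\lambda:=-1/a_\infty>0$, the formula
$$
f(e^{iw}):=\exp\big(-i\lambda\Phi(w)\big)
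$$
thus defines a holomorphic function without zeros in $\D\setminus\{0\}$.

\begin{lem}\label{lem:final}
The function $f$ extends to $\D$ and has all the properties stated in Theorem \ref{thm:main}.
\end{lem}
\begin{proof}
For $z=e^{iw}$ we have
$$
\log|f(z)|=\lambda\Im\Phi(w)\qquad\text{and}\qquad\frac{zf'(z)}{f(z)}=-\lambda\,a(\zeta).
$$
The second expression tends to $1$ as $z\to0$. Hence $f$ extends holomorphically to $\D$, with a simple zero at the origin. Moreover $\Re(zf'/f)=-\lambda\log|D(\zeta)|>0$. By the classical criterion \cite[Theorem 2.10]{Du}, a holomorphic function in $\D$ with $f(0)=0$, $f'(0)\ne0$ and $\Re(zf'/f)>0$ is univalent and has starlike image. Since $\mu(y)<0$ for $0<y<e$, Proposition \ref{prop:contact} and the maximum principle give $f(\D)\subset\D$.

On each arc the function $D$ is positive and real analytic, and by Property 2 it tends to $0$ at both ends. Also $\max_{I_k}D\to0$ as $k\to\infty$. Let $y_0$ be the maximum of $D$ over all arcs, and let $r_0:=e^{-y_0}$. Every $y\in(0,y_0]$ is a value of $D$ on some arc. By Proposition \ref{prop:contact}, $\log M(e^{-y})=\lambda\mu(y)$ for these $y$, which is \eqref{eq:M}. The same proposition shows that the maximum modulus set in $\{r_0\le|z|<1\}$ is the union of the disjoint analytic crosscuts
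$$
\big\{e^{ix-D(x)}\colon x\in I_k\big\},\qquad k\ge0.
$$
Therefore
$$
v(e^{-y})=\#\Big\{x\in\bigcup_{k\ge0}I_k\colon D(x)=y\Big\},\qquad0<y\le y_0.
$$
This number is finite: only finitely many $I_k$ contribute, and in each of them the solutions form a compact set without accumulation points.

If $k\ge1$ and $c\,\ell_k\ge y$, with $c$ as in Property 3, then $I_k$ contains a solution of $D(x)=y$. By Observation \ref{obs:count},
$$
v(e^{-y})\ge\frac{c}{y\log^5(1/y)}
$$
for all small $y>0$. Since $y/(1-e^{-y})\to1$ as $y\to0$, this is \eqref{eq:rate}.
\end{proof}

\section{The rate of growth: the proof of Theorem \ref{thm:sharp}}
In this section the constants $C$ and $c$ may depend on $K$. Let $f$ and $m$ be as in Theorem \ref{thm:sharp}, and define on $\Hp$
$$
h(w):=\log|f(e^{iw})|,\qquad U(w):=m(y)-h(w)\ge0,\qquad Z:=\{U=0\}.
$$
The set $Z$ corresponds to the maximum modulus set. We denote length, that is, one-dimensional Hausdorff measure, by $\mathcal H^1$.

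\begin{lem}\label{lem:length}
There are constants $c,C>0$ such that every $w_1=x+iy_1\in Z$ with $y_1$ small enough satisfies $\mathcal H^1\big(Z\cap B(w_1,cy_1)\big)\le Cy_1$.
\end{lem}
\begin{proof}
Let $\kappa:=m''(y_1)$. Since $|(\log m'')'|\le K/y$, on the interval $[y_1/2,3y_1/2]$ we have
\begin{equation}\label{eq:reg}
c\kappa\le m''\le C\kappa\qquad\text{and}\qquad|m'''|\le C\kappa/y_1.
\end{equation}
As $f$ is bounded, $m$ has a finite limit at $0$. Hence
\begin{equation}\label{eq:smallmass}
\kappa y_1^2\le C\big(m(y_1/2)-2m(y_1)+m(3y_1/2)\big)\longrightarrow0\qquad\text{as }y_1\to0.
\end{equation}
Let $L(w):=m(y_1)+m'(y_1)(y-y_1)$. Then $h(w_1)=L(w_1)$, and by \eqref{eq:reg} there is $C_1=C_1(K)$ such that
$$
h\le m\le L+C_1\kappa y_1^2\qquad\text{on }\overline{B(w_1,y_1/2)}.
$$
If $f(e^{iw})$ had a zero in $B(w_1,y_1/4)$, then Jensen's formula in $B(w_1,y_1/2)$ would give $\log2\le C_1\kappa y_1^2$. By \eqref{eq:smallmass} this is false for small $y_1$.

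So $L+C_1\kappa y_1^2-h$ is a non-negative harmonic function in $B(w_1,y_1/4)$, with value $C_1\kappa y_1^2$ at the centre. By Harnack's inequality, the second derivatives of $h$ in $B(w_1,y_1/8)$ are bounded by $C\kappa$, and the third derivatives by $C\kappa/y_1$. By \eqref{eq:reg}, the same bounds hold for $U$.

Now $\Delta U(w_1)=\kappa$. Hence for one of the two coordinate derivatives, which we call $\partial_1$, we have $\partial_1^2U(w_1)\ge\kappa/2$. Let $\partial_2$ be the other one. In a disc $B:=B(w_1,cy_1)$ we then have
$$
\partial_1^2U\ge\kappa/4\qquad\text{and}\qquad|\partial_2\partial_1U|\le C\kappa.
$$
Every point of $Z$ is a minimum of $U$, so $\partial_1U=0$ on $Z$. Suppose that two points of $Z\cap B$ differ by $s$ in the first coordinate and by $t$ in the second. Integrating the derivative of $\partial_1U$ along the segment between them, we obtain $|s|\le4C|t|$. Thus $Z\cap B$ lies on the graph of a $4C$-Lipschitz function over an interval of length $2cy_1$, and the lemma follows.
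\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For small $\delta$, let $Z_\delta:=Z\cap\{0\le x<2\pi,\ \delta\le y\le4\delta\}$, and let $c$ be the constant of Lemma \ref{lem:length}. A maximal $c\delta$-separated subset of $Z_\delta$ has at most $C/\delta$ points, and the discs of the lemma around these points cover $Z_\delta$. Hence $\mathcal H^1(Z_\delta)\le C$.

The set $Z_\delta$ has exactly $v(e^{-y})$ points at height $y$, and the projection $w\mapsto y$ is $1$-Lipschitz. Therefore
$$
\int_{1-2\delta}^{1-\delta}v(r)\,dr\le\int_\delta^{4\delta}v(e^{-y})\,dy\le\mathcal H^1(Z_\delta)\le C.
$$
In particular, there is $r\in[1-2\delta,1-\delta]$ with $(1-r)\,v(r)\le2C$.
\end{proof}

\section{Several variables: the proofs of Theorem \ref{thm:Cn} and Corollary \ref{cor:all}}
In higher dimension the obstacle can be touched along all of $\R^n$, and it is enough to cut this contact set down to a family of lines.

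\begin{proof}[Proof of Theorem \ref{thm:Cn}]
Let
$$
F(z):=\exp\Big(e^{z_1^2+\dots+z_n^2}-\sin^2z_1-\sum_{j=3}^nz_j^2\Big).
$$
Write $z=x+iy$ with $x,y\in\R^n$, and put $s:=|y|^2$. Then $\Re\sum_jz_j^2=|z|^2-2s$ and $|z|^2\ge s$, so
$$
\Re e^{z_1^2+\dots+z_n^2}\le e^{|z|^2}-e^{|z|^2}(1-e^{-2s})\le e^{|z|^2}-2\sinh s.
$$
Next, $-\Re z_j^2\le y_j^2$ and $-\Re\sin^2z_1\le\sinh^2y_1\le y_1^2\,e^{y_1^2/3}$. The last two terms in the exponent of $F$ thus have real part at most $s\,e^{s/3}$ in total. Since
$$
2\sinh s\ge2e^{s/3}\sinh(2s/3)\ge\tfrac43\,s\,e^{s/3},
$$
we conclude that $\log|F(z)|<e^{|z|^2}$ whenever $y\ne0$.

For $y=0$ we have $\log|F(x)|=e^{|x|^2}-\sin^2x_1-\sum_{j\ge3}x_j^2$. Hence $\log M(r)=e^{r^2}$, and the maximum modulus set is
$$
\{x\in\R^n\colon x_1\in\pi\Z\text{ and }x_j=0\text{ for }j\ge3\}.
$$
It meets the sphere of radius $r$ in $4k+2$ points if $k\pi<r<(k+1)\pi$, and in $4k$ points if $r=k\pi>0$.
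\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $R<\infty$, and take $F(z):=f(z_1/R)$ with $f$ from Theorem \ref{thm:main}. By the maximum principle, on each sphere $|F|$ is largest only at points with $z_2=\dots=z_n=0$. So the counting function of $F$ at $r$ equals that of $f$ at $r/R$.

The case $R=\infty$, $n\ge2$ is Theorem \ref{thm:Cn}. If $(n,R)=(1,\infty)$, then $v\equiv\infty$ for a monomial, while for every other entire function $\liminf_{r\to\infty}v(r)<\infty$ by Li's theorem \cite[Theorem 1]{Li}, stated in the introduction.
\end{proof}

\end{document}
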